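\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[in]{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dgh}{\mathrm{d}_{\mathrm{GH}}}
\newcommand{\dghp}{\mathrm{d}_{\mathrm{GHP}}}
\newcommand{\dghw}{\mathrm{d}_{\mathrm{GHW}}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\ro}{\varnothing}

\title{The rate of convergence of the minimum spanning tree\\ of the complete graph to its scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

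\begin{abstract}
Addario-Berry, Broutin, Goldschmidt and Miermont proved that the random minimum spanning tree of the complete graph on $n$ vertices, with distances divided by $n^{1/3}$ and with its uniform measure, converges in distribution to a measured real tree. We show that the error in this limit theorem has exact order $n^{-1/3}\log n$. The tree and its limit can be coupled and embedded in one space so that both their Hausdorff distance and the Wasserstein distance between their measures have this order in probability. No coupling does better, even if the measures are ignored. The proof describes both trees by line-breaking and runs the two constructions as branching processes driven by the same random variables.
\end{abstract}

\section{Introduction}

\subsection{Minimum spanning trees and their limits}

Give the edges of the complete graph $K_n$ independent uniform weights, and let $\MM^n$ be the spanning tree of least total weight. Kruskal's algorithm finds it by examining the edges from lightest to heaviest and keeping those that close no cycle.

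For the weight of $\MM^n$, both the limit and the size of the error are known. Frieze \cite{F} showed that the weight tends to $\zeta(3)$, Janson \cite{J} found its fluctuations, and Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS} found two correction terms for its mean.

The study of the geometry is more recent. Addario-Berry, Broutin and Reed \cite{ABR} showed that the diameter has order $n^{1/3}$. Write $M^n$ for $\MM^n$ with graph distances multiplied by $n^{-1/3}$ and with mass $1/n$ on each vertex. The main theorem of Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} states that $M^n$ converges in distribution, in the Gromov--Hausdorff--Prokhorov topology, to a compact measured real tree $\sM$ of Minkowski dimension $3$. That theorem gives no rate of convergence. Our purpose is to find the rate.

\subsection{The main result}

For compact metric spaces $\mathrm X,\mathrm X'$ carrying probability measures $\mu,\mu'$, let
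\[
\dghw(\mathrm X,\mathrm X')=\inf\max\{\mathrm d_{\mathrm H}(\mathrm X,\mathrm X'),\,W_1(\mu,\mu')\}.
\]
The infimum is over isometric embeddings in a common space, $\mathrm d_{\mathrm H}$ is the Hausdorff distance, and $W_1(\mu,\mu')$ is the least expected distance between two points with laws $\mu$ and $\mu'$. This \emph{Gromov--Hausdorff--Wasserstein} distance induces the Gromov--Hausdorff--Prokhorov topology, and it is at least the Gromov--Hausdorff distance $\dgh$.

\begin{theorem}\label{thm:main}
\textup{(i)} For every $\delta>0$ there is $C<\infty$ such that, for all large $n$, one can couple $M^n$ and $\sM$ so that
\[
\P\big(\dghw(M^n,\sM)\le C\,n^{-1/3}\log n\big)\ge1-\delta .
\]
\textup{(ii)} There is an absolute constant $c>0$ such that, for every sequence of couplings,
\[
\P\big(\dgh(M^n,\sM)\ge c\,n^{-1/3}\log n\big)\longrightarrow1 .
\]
\end{theorem}

Thus $n^{-1/3}\log n$ is the optimal rate for both $\dgh$ and $\dghw$. As in the Koml\'os--Major--Tusn\'ady theorem for random walks \cite{KMT}, the best possible error is a logarithmic number of lattice steps. The proof does not use the convergence established in \cite{ABGM}, which part (i) implies.

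For the distance $\dghp$ of \cite{ABGM}, Markov's inequality gives $\dghp\le\max(\dghw,\sqrt{\dghw})$. The optimal rate for $\dghp$ therefore lies between $n^{-1/3}\log n$ and $n^{-1/6}\sqrt{\log n}$. We do not determine it.

\subsection{An outline of the proof}

As edges are added to a random graph, its core grows by paths, which we call \emph{sticks}. In Section~\ref{sec:lb} we show that $\MM^n$ is essentially obtained by attaching each stick at a uniform vertex of the earlier ones. Up to a small error in total variation, the lengths of the sticks are the gaps between independent cuts of the integers. There is a continuous tree $\cT$ with a parallel description. We prove Theorem~\ref{thm:main} with $\cT$ in place of $\sM$; part (i) then shows that the two have the same law.

Matching the $k$th discrete stick with the $k$th continuous one works badly, since rounding errors occasionally send the two to different parents. In Section~\ref{sec:upper} we instead let each stick produce children at a rate equal to its length, and we match sticks by their place in the genealogy. The two trees then receive their sticks in different orders. Matched lengths differ by $O(1)$ and lines of descent contain $O(\log n)$ sticks, which gives the upper bound. Most of the work goes into keeping the birth times close, and into the dependence of each new stick on the total size of the tree.

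For the lower bound, in Section~\ref{sec:lower}, we embed the discrete branching process in the continuous one with some sticks to spare. The spare sticks make continuous subtrees taller by $c\log n$ on average. This changes a statistic that is both concentrated and stable under $\dgh$. Two technical proofs are postponed to Sections~\ref{sec:cuts} and~\ref{sec:mass}.

\subsection{Related work}

Broutin and Marckert \cite{BM} constructed $\sM$ from a Brownian motion with parabolic drift and showed that its Hausdorff dimension is $3$. Addario-Berry and Sen \cite{AS} obtained a multiple of $\sM$ as the limit for random $3$-regular graphs, and asked about a stick-breaking construction. Bhamidi and Sen \cite{BS} treated heavy-tailed models. The local limit of $\MM^n$, and its description by aggregation of trees, are studied in \cite{A,AnS}; see \cite{Mak} for its volume growth. We know of no earlier bound on the rate in the theorem of \cite{ABGM}.

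Several of our tools come from elsewhere. Line-breaking is due to Aldous \cite{Ald}. General lengths and general blocks were studied by Curien and Haas \cite{CH} and by S\'enizergues \cite{Sen}, and Lemma~\ref{lem:glue} is taken from \cite{CH}. Following the multigraph process one unit of excess at a time goes back to Janson, Knuth, {\L}uczak and Pittel \cite{JKLP}. The peeling argument in Lemma~\ref{lem:core} is a version of those of Kim \cite{Kim} and of Janson and Luczak \cite{JL}. The passage to continuous time is the embedding of Athreya and Karlin \cite{AK}.

\section{Finite trees, gluing and changes of measure}

Throughout, $L=\log n$, and $c,C$ are positive constants that may change from line to line. We write ``whp'' for ``with probability tending to one'', and $O_{\P}$ for bounds in probability. The \emph{size} of a discrete tree is its number of vertices, and that of a real tree is its total length. Uniform points are chosen accordingly.

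\subsection{Matching finite trees}

Two rooted trees are \emph{$D$-matched} if some correspondence of distortion at most $D$ contains the pair of roots and supports a coupling of the uniform measures.

\begin{lemma}\label{lem:match}
Suppose that a discrete tree and a real tree are assembled in the same pattern from $k$ paths and $k$ intervals, with corresponding lengths differing by $O(1)$. Then they are $O(k)$-matched.
\end{lemma}

\begin{proof}
Let the real tree have size $m$ and uniform measure $\lambda$. Spread the mass of each vertex over the edge to its parent, and map each path linearly onto its interval. This has distortion $O(k)$, and the image measure $\nu$ is within $t/m$ of $\lambda$ in total variation, with $t=O(k)$. The closed $t$-neighbourhood $A^t$ of a non-empty closed set $A$ is either the whole tree or longer than $A$ by at least $t$. Hence $\nu(A)\le\lambda(A^t)$. By Strassen's theorem, $\nu$ and $\lambda$ have a coupling that moves no point by more than $t$. Enlarge the correspondence by $t$.
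\end{proof}

\subsection{Uniform gluing}

A \emph{block} is a rooted tree; in the discrete case the root does not count as one of its vertices. Start from a tree $T_0$, and form $T_i$ by identifying the root of the $i$th block with a uniform point of $T_{i-1}$. Let $\ell_i$ be the size of that block and $m_i$ the size of $T_i$.

\begin{lemma}\label{lem:glue}
Suppose that the blocks are deterministic.

\textup{(a)} If $V$ is uniform in $T_j$ and $\theta>0$, then $\E e^{\theta d(V,T_0)}\le\exp\big(\sum_{i\le j}\ell_ie^{\theta\ell_i}/m_i\big)$.

\textup{(b)} For $A\subset T_0$, the fraction $\mu_j$ of $T_j$ that projects to $A$ is a martingale, and $\E(\mu_j-\mu_0)^2\le\mu_0\sum_{i\le j}(\ell_i/m_i)^2$.
\end{lemma}

\begin{proof}
The point $V$ lies in block $j$ with probability $\ell_j/m_j$. Whether or not it does, its projection on $T_{j-1}$ is uniform. So the path from $V$ to $T_0$ uses the blocks independently with probabilities $\ell_i/m_i$, which gives (a). For (b), $\mu_i-\mu_{i-1}=(\ell_i/m_i)(I_i-\mu_{i-1})$, where $I_i$ is an indicator with conditional mean $\mu_{i-1}$.
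\end{proof}

\subsection{Relative entropy}

\begin{lemma}\label{lem:ent}
Let $(V_k)$ be adapted to $(\cG_k)$, and let $P_k$ be the law of $V_k$ given $\cG_{k-1}$. Let kernels $Q_k=Q_k(V_1,\dots,V_{k-1})$ define a law $Q$ on sequences. Let $\tau$ be a stopping time such that $\sum_{k\le\tau}\mathrm{KL}(P_k\,|\,Q_k)\le\delta$ with probability at least $1-\delta$. Then the sequence that follows $V$ up to $\tau$, and the kernels $Q_k$ afterwards, has law within $\delta+\sqrt\delta$ of $Q$ in total variation.
\end{lemma}

\begin{proof}
Switch to the kernels $Q_k$ also just before the sum first exceeds $\delta$. This alters the sequence with probability at most $\delta$. By the chain rule and convexity, the altered sequence has relative entropy at most $\delta$ with respect to $Q$. Apply Pinsker's inequality.
\end{proof}

\section{Line-breaking in discrete and continuous trees}\label{sec:lb}

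\subsection{The growth of the core}

Let $(u_e,v_e)$, $e\ge1$, be independent and uniform in $\{1,\dots,n\}^2$, and let $G_e$ be the multigraph formed by the first $e$ of these edges. Kruskal's algorithm discards loops and repeated edges, so on this sequence it produces $\MM^n$. The $2$-core of $G_e$ is its maximal subgraph of minimum degree at least two. By the \emph{core} we mean the $2$-core without those components that are cycles. Its \emph{excess} is its number of edges minus its number of vertices.

The $e$th edge changes the core only if both endpoints lie in components of $G_{e-1}$ that contain a cycle. We then call it a \emph{closing edge} and define a pair of sticks. Walk from $u_e$ along the unique path to the $2$-core of $G_{e-1}$. If this leads to a cycle component, continue around it in a direction given by a fair coin. Stop on reaching a vertex that is in the core or was visited before; this vertex is the \emph{anchor}. The vertices from which a step was taken, with the edges used, form the first stick, and $u_e$ is its \emph{tip}. The second stick is defined in the same way from $v_e$, with the vertices of the first counting as visited. A stick may be empty. It is \emph{looped} if its anchor is one of its own vertices.

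The core gains the two sticks and the closing edge, so its excess grows by one. Let $\ell_k$ be the number of vertices of the $k$th stick, and let $m_k=\ell_1+\dots+\ell_k$.

\begin{proposition}\label{prop:exact}
Given that the core of $G_e$ has $M$ vertices and excess $K/2$, the probability of a sequence $0=m_0\le m_1\le\dots\le m_K=M$ is proportional to
\begin{equation}\label{eq:weight}
\prod_{k=1}^K\frac{m_{k-1}+m_k}2\ \prod_{j=1}^{K/2}\frac1{m_{2j}+j}.
\end{equation}
Given all the lengths, $\MM^n$ is built as follows, with independent choices. Stick $k$ is looped with probability $\ell_k/(m_{k-1}+m_k)$. In that case its anchor is uniform on the stick, and a uniform edge of the resulting cycle is deleted. Otherwise its anchor is uniform on the earlier sticks. The tips of sticks $2j-1$ and $2j$ are joined if they lie in different components.
\end{proposition}

\begin{proof}
Condition on the vertex set of the core, on the set of arrival times of its edges, and on all other edges. The sequence of core edges is then uniform among those forming a multigraph of minimum degree at least two with no cycle component.

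Fix the sticks, as lists of vertices, and their anchors. To produce them, we order the two ends of each stick edge, in $2^M$ ways. We also choose an order of arrival in which, for each $j$, the $j$th closing edge comes last among the $m_{2j}+j$ edges of the first $j$ pairs. There is no other constraint: each vertex of a later stick has one outgoing edge, so the early arrival of such edges creates only trees and unicyclic components outside the core. There are $(M+K/2)!/\prod_j(m_{2j}+j)$ such orders. Each looped stick carries a factor $1/2$ for its coin, so summing over anchors gives the factors $m_{k-1}+\ell_k/2$. This proves \eqref{eq:weight} and the rule for anchors.

A stick edge outside the cycle of a looped stick is a bridge until its closing edge arrives, so Kruskal's algorithm keeps it. On such a cycle the algorithm rejects the last edge to arrive, which is uniform by symmetry. Finally let $e\to\infty$.
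\end{proof}

\subsection{The continuous tree}

The continuous version of \eqref{eq:weight} is
\begin{equation}\label{eq:cweight}
\prod_{k}\frac{t_{k-1}+t_k}{2}\,dt_k\ \prod_j\frac1{t_{2j}} .
\end{equation}
The factors with index at most $k$ are homogeneous of total degree $\lceil3k/2\rceil$. So under \eqref{eq:cweight} the ratios $t_k/t_{k+1}$ are independent, with densities proportional to $(1+r)r^{\lceil3k/2\rceil-1}$ on $(0,1)$.

For a Poisson process of intensity $\sqrt{t/2}\,dt$, the ratios of successive points are independent with densities proportional to $r^{3k/2-1}$. The two densities have relative entropy $O(k^{-2})$, so the two product laws are equivalent. We may therefore define $(t_k)_{k\ge1}$ by its ratios and the normalisation $t_k\sim\frac12(6k)^{2/3}$. Moreover,
\begin{equation}\label{eq:kak}
(t_k)_{k\ge j}\text{ is within }O(j^{-1/2})\text{ of the corresponding Poisson points in total variation.}
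\end{equation}

Apply the rules of Proposition~\ref{prop:exact} to intervals of lengths $t_k-t_{k-1}$. Cycles are now cut at a uniform point, and tips are joined by identifying them. A pair starts a new component only if its first stick is looped and its second is looped or anchored on the first. Since $\sum_k(1-t_{k-1}/t_k)^2<\infty$, this happens finitely often. While there are several components, pair $j$ joins two of them with probability at least a random positive constant times $1/t_{2j}$, and $\sum1/t_{2j}=\infty$. So the forest is eventually a tree.

Let $\cT$ be the completion of the union of these trees. Lemma~\ref{lem:late} below shows that $\cT$ is compact. Lemma~\ref{lem:glue}(b), applied to finitely many small pieces, then shows that the uniform measures converge, as in \cite{CH}. We equip $\cT$ with the limit.

\subsection{Independent cuts}

For a parameter $N$ close to $n$, define
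\begin{gather*}
f(x)=1-(1+x)e^{-x},\qquad \alpha(x)=\log\frac{e^x-1}{x}=\frac x2+\frac{x^2}{24}+O(x^4),\qquad \rho=\frac{f'}f=\frac1{e^\alpha-1},\\
X(m)=f^{-1}(m/N),\qquad p(m)=1-e^{-\alpha(X(m))},\qquad F(m)=N\int_0^{X(m)}f .
\end{gather*}
With $x=X(m)$ we have $2m+F(m)=Nx(1-e^{-x})$, and differentiation gives
\begin{equation}\label{eq:ident}
F'=\frac p{1-p},\qquad (\log p)'(m)=\frac1m-\frac1{2m+F(m)} .
\end{equation}
Only $x\le\gamma+3$ will matter, with $\gamma$ as below; beyond that point we keep $p$, $X'$ and $F'$ constant. Note that $m\asymp Nx^2$, $p\asymp x$ and $F\asymp Nx^3$.

Under the law $Q$, the integers $m\ge1$ receive independent numbers of \emph{cuts}, with at least $i$ cuts at $m$ with probability $p(m)^i$. Here $m_k$ denotes the position of the $k$th cut.

Continuous objects carry hats. Put $\hat f(x)=x^2/2$, $\hat\alpha(x)=x/2$ and $\hat\rho(x)=2/x$, and define $\hat X,\hat F$ from $\hat f$ as above. Under $\hat Q$ the cuts form a Poisson process of intensity $\hat p(m)=\hat X(m)/2$. By \eqref{eq:kak}, it approximates $(N^{1/3}t_k)$.

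Fix $\gamma>0$, and let $M$ and $K/2$ be the number of vertices and the excess of the core at step $\lfloor(1+\gamma)n/2\rfloor$. Let $x_\gamma>0$ solve $x=(1+\gamma)(1-e^{-x})$, so that $x_\gamma\sim2\gamma$ as $\gamma\to0$. Put
\[
\kappa=2\lceil\log L\rceil,\qquad\kappa'=2\lceil L^{10}\rceil .
\]
The next result is proved in Section~\ref{sec:cuts}.

\begin{proposition}\label{prop:cuts}
In probability, $M/n\to f(x_\gamma)$ and $K/n\to\int_0^{x_\gamma}f$. Whp,
\begin{equation}\label{eq:short}
m_k-m_{k-2}\le CL(1+m_k/k)\quad\text{for all even }k\ge\kappa'.
\end{equation}
Define $N$ by $F(M)=K$. Uniformly over a set of values of $(K,M)$ of probability $1-o(1)$, we have $N=n+O(\sqrt{nL})$, and the following hold given $(K,M)$.

\textup{(a)} On an event of probability $1-o(1)$, the law of $(m_k)_{\kappa'\le k\le K}$ is at most $e^{L^3}$ times its law under $Q$.

\textup{(b)} Up to an error $\delta(\gamma)+o(1)$ in total variation, where $\delta(\gamma)\to0$ as $\gamma\to0$, the points $m_k\le\gamma M$ with $k\ge\kappa$ are distributed as under $Q$, and $m_k=\lceil m_\kappa t_k/t_\kappa\rceil$ for $k<\kappa$, with $(t_k)$ independent of these points.
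\end{proposition}

\subsection{Blocks, and the last sticks}

Build the first $\kappa$ discrete sticks as in (b), and continuous sticks with endpoints $m_\kappa t_k/t_\kappa$, using the same uniform variables for all choices. Whp the $O(\kappa)$ endpoints, anchors and deleted points are at least $n^{1/4}$ apart along $[0,m_\kappa]$. The two forests then have the same pattern, with lengths differing by $O(1)$. In particular the discrete forest is whp connected. We call it the \emph{initial tree}.

By (b) and \eqref{eq:short}, $\sum_{k>\kappa}(\ell_k/m_k)^2\to0$ in probability. So whp no later pair starts a new component, and we work on this event. A pair without a looped stick gives two paths. A pair with a looped stick gives a single block, called a \emph{fork}, in which the looped stick hangs from the tip of the other. Given these blocks, $\MM^n$ is their uniform gluing onto the initial tree. The same holds for $\cT$.

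Fix $\beta\in(0,1)$. Call a block \emph{late} if the tree built before it has size at least $\beta n$.

\begin{lemma}\label{lem:late}
In both $\MM^n$ and $n^{1/3}\cT$, the sum of the squared sizes of the late blocks is $O_\P(n\sqrt L)$, and whp every point is within $C_\beta L$ of the tree built before the late blocks. For every $\delta>0$ there is $\beta$ such that, for $\MM^n$ and large $n$, this distance is at most $\delta L$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Given the core, with $m\ge\beta n$ vertices, and the set of $g$ vertices connected to it, the pendant trees form a uniform rooted forest. By Cayley's formula, a uniform vertex of this forest has depth at least $t$ with probability $\prod_{i<t}(1-(m+i)/g)\le(1-\beta)^t$. Whp the core contains every vertex after $nL$ steps. Put $\theta=\frac14\log\frac1{1-\beta}$. Summing over these steps gives $\sum\ell e^{2\theta\ell}=O_\P(nL)$, the sum being over late blocks that are not forks. Since $\sum\ell\le n$, Cauchy--Schwarz gives $\sum\ell e^{\theta\ell}=O_\P(n\sqrt L)$.

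The expected number of late forks is at most $(1-\beta)/\beta$. By \eqref{eq:short} they have size at most $C_\beta L$, so the last bound includes them once $\theta$ is decreased. By Lemma~\ref{lem:glue}(a), given the blocks, the expected number of vertices at distance at least $t$ is at most $n\exp(O_\P(\sqrt L)-\theta t)$. Take $t=2L/\theta$. If $\beta$ is near $1$, late forks are improbable and $\theta$ is large, which gives the last claim.

For $n^{1/3}\cT$, use \eqref{eq:kak}. Whp the late sticks satisfy $\hat\ell_k\le CE_k(n/k)^{1/3}$ and $\hat\ell_k/\hat m_k\le CE_k/k$, with independent standard exponentials $E_k$. This bounds the sum of squares. For the indices in $(J,2J]$ take $\theta=c(J/n)^{1/3}$. By Chebyshev's inequality, the sum in Lemma~\ref{lem:glue}(a) is at most $C$ with probability $1-O(1/J)$. A union bound then puts all these blocks within $C(n/J)^{1/3}\log J$ of the earlier tree, with probability $1-O(1/J)$. Sum over dyadic $J\ge c_\beta n$.
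\end{proof}

\subsection{The reference models}

Let $\eps>0$ be small and take $\gamma=\sqrt\eps$, so that $Nf(2\eps)$ is much smaller than $\gamma M$. Condition on $(K,M)$ as in Proposition~\ref{prop:cuts}. Call an event \emph{likely} if $\lim_{\eps\to0}\limsup_n$ of the probability of its complement is zero. Call two laws \emph{close} if the same holds for their total variation distance.

A \emph{standard fork} of size $\ell$ is made from a path $1,\dots,\ell$ hanging from the root. Join $\ell$ to a vertex $i$ chosen with probability proportional to $i$, and delete a uniform edge of the resulting cycle. The continuous version is defined in the same way.

\begin{proposition}\label{prop:ref}
$\MM^n$ is close in law to a uniform gluing of random blocks onto an initial tree, the \emph{reference model}, with the following properties. The initial tree, and the block sizes up to total size $Nf(2\eps)$, are generated from $Q$ as in Proposition~\ref{prop:cuts}\textup{(b)}. In this range, given the sizes, a block of size $\ell$ added to a tree of size $m$ is independently a standard fork with probability
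\[
\pi=\min\{1,\ p(m)\ell(\ell+1)/(4m)\},
\]
and is otherwise a path. The same holds for $N^{1/3}\cT$, with $\hat Q$ and $\hat\pi=\min\{1,\hat p(m)\ell^2/(4m)\}$. In both reference models the bounds of Lemma~\ref{lem:late} are likely.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cuts}(b) we may suppose that the sticks in this range come from $Q$. Put $b_k=\ell_k/m_{k-1}$. Whp $F(m_k)\ge k/2$ for all $k\ge\kappa$. As long as this holds, $b_k$ has conditional $j$th moment $O(k^{-j})$ for each fixed $j$. So $\sum_{k>\kappa}b_k^2\to0$ in probability. It follows that whp no fork is within five places of another fork or of an end of the range. It also follows that the sum of the $b_k$ over forks and their neighbours tends to zero in probability.

Exchange each fork with the next block, independently with probability $1/2$. Whp neither block of such a pair is glued on the other, so the law of the tree changes by $o(1)$. Before the exchanges, the number of paths preceding each fork is even. Its parity afterwards therefore records whether the fork was moved.

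Now take a sequence of blocks with forks separated as above. Let $I$ be the set of forks, and define $b_i,\pi_i$ from the block sizes. A fork of size $\ell$ has $\ell+1$ possible places for its inner cut. Each place multiplies the $Q$-probability by about $p(m)$, and one of the two sticks is then looped with probability about $\ell/(2m)$. The coin for the exchange contributes $1/2$. Exactly $i$ of the places precede vertex $i$, so the shape is that of a standard fork. For each fork, these approximations have relative error at most a constant times the $b$-values of the fork and its predecessor. Hence the probability of the sequence, divided by its probability in the reference model, is
\[
\prod_{i\notin I}\frac{1}{(1+b_i/2)(1-\pi_i)}\ \prod_{i\in I}\big(1+O(b_{i-1}+b_i)\big).
\]

If $\P(\ell\ge i)=(1-p)^i$, then $p\,\E[\ell(\ell+1)]=2\E\ell$. So in the reference model, $\pi_i-b_i/2$ has conditional mean and second moment $O(i^{-2})$, and $\sum_{i>\kappa}(\pi_i-b_i/2)\to0$ in probability. The ratio thus tends to $1$ in probability, which gives closeness in total variation. Beyond the given range, define the blocks of the reference model by the conditional law of the true ones. The bounds of Lemma~\ref{lem:late} carry over. The continuous case is identical, with \eqref{eq:kak} in place of Proposition~\ref{prop:cuts}.
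\end{proof}

\section{The upper bound}\label{sec:upper}

Here constants do not depend on $\eps$ unless written $C_\eps$.

The number of $Q$-cuts at $m$ and the number of $\hat Q$-cuts in $(m-1,m]$ can be made to agree, except with probability $O(p(m)^2+p(m)/m)$. The sum of these errors over $m\le F^{-1}(2\kappa)$ is $o(1)$. So we can arrange that whp $m_\kappa=\lceil\hat m_\kappa\rceil$, that $F(m_\kappa)\asymp\kappa$, and, by Lemma~\ref{lem:match}, that the two initial trees are $O(\kappa)$-matched. We condition on such initial trees.

\subsection{A clock, and a delay in the feedback}

This subsection applies to either reference model. Start a clock at time $x_\ro=X(m_\kappa)\asymp(\kappa/N)^{1/3}$. Let the initial tree and each block produce children at a rate equal to its size, and give the successive children the successive block sizes. This generates the genealogy of the uniform gluing. Let $m(x)$ be the total size at time $x$, and put
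\[
\Xi(x)=X(m(x))-x .
\]
Define $\zeta,x_0,\zeta_0$ by
\[
\zeta=N^{-1/3},\qquad Nx_0^3=\eps N^{2/3}L^{-2},\qquad \zeta_0=\eps^{-1}(Nx_0)^{-1/2}=\eps^{-3/2}\zeta Lx_0 .
\]
Both models use the grid
\[
y_0=\max(x_\ro,\hat x_\ro),\qquad y_{i+1}=(1+\eta_i)y_i,\qquad\eta_i=(Ny_i^3)^{-1/10}+y_i^{1/2}.
\]

Let $\sigma$ vanish on $[0,y_1]$, satisfy $\sigma(y_{i+2})=\Xi(y_i)$, and be linear in between. There is one exception: at the first $i$ with $|\Xi(y_i)|>\zeta$ or $|\Xi(y_i)-\sigma(y_{i+1})|>\zeta\eta_{i+1}$, we \emph{freeze} $\sigma$, keeping it constant after $y_{i+1}$. Thus we always have
\begin{equation}\label{eq:adm}
|\sigma(x)|\le\zeta=o(x_\ro),\qquad|\sigma'(x)|\le2\zeta/x .
\end{equation}
A size has \emph{parameter} $a$ if $\P(\ell\ge t)=e^{-at}$, for integer or real $t\ge0$ as appropriate. In the \emph{delayed model}, a block born at time $x$ has a size with parameter $\alpha(x+\sigma(x))$.

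\begin{lemma}\label{lem:delay}
Up to time $\eps$, the reference and delayed models are close in law. In both it is likely that $|\Xi|\le\zeta$, that $\sigma$ is not frozen, that each $[y_i,y_{i+1}]$ contains at most $C\eta_iNy_i^3$ births, and that $\Xi$ oscillates by at most $\zeta_0/10$ on $[x_0/2,\eps]$.
\end{lemma}

\begin{proof}
Take the sizes from $Q$ or $\hat Q$, and stop when $|\Xi(x)|>x/10$. Between births $\Xi$ decreases at unit speed. Births occur at rate $m\asymp Nx^2$. Since $X'(m)\rho(X(m))=1/m$, the jump of $\Xi$ at a birth has mean $(1+O(1/(Nx^3)))/m$ and second moment $O(m^{-2})$. Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\sup_{x\le u\le y}(\Xi(u)-\Xi(x))^2\le\frac{C(y-x)}{Nxy}.
\end{equation}
Hence $\P(\sup|\Xi|>\zeta)=O(\kappa^{-1/3})$, and whp we do not stop. The second freezing condition is met with probability at most $C\sum_i(Ny_i\zeta^2\eta_i)^{-1}=O(\kappa^{-2/15})$. The oscillation bound fails with probability $O(\eps^2)$. The birth counts are dominated by Poisson variables with means of order $\eta_iNy_i^3\ge(Ny_i^3)^{9/10}$, so their bounds hold whp.

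For a block born at time $x$, compare the two hazards site by site, using $p(m+i)/p(m)=1+O(i/m)$. The relative entropy of the reference size with respect to the delayed one is at most
\[
C(\Xi(x-)-\sigma(x))^2/x^2+C(Nx^3)^{-2}.
\]
By \eqref{eq:doob}, the expected sum before freezing is at most $C\sum_i\eta_i^2+C/\kappa=O(\kappa^{-1/10}+\sqrt\eps)$. Apply Lemma~\ref{lem:ent}, where $V_k$ consists of the size of the $k$th block and the ages at which it has children.
\end{proof}

\subsection{Coupling one stick}

Rounding the length of a short stick would change its birth rate by a large factor. We therefore couple the birth times first and the lengths afterwards.

A \emph{seed} consists of a standard exponential $E$, an independent rate-one Poisson process $0=\Gamma_0<\Gamma_1<\cdots$, and some further independent randomness. The variable
\[
Y=1+E+\sum_{j\ge0}2^{-j}(\Gamma_{j+1}-\Gamma_j)
\]
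has a finite exponential moment.

\begin{lemma}\label{lem:one}
There is $c_0>0$ such that, for each $a\le c_0$, a seed determines an integer $\ell$ with parameter $a$ and a non-decreasing function $\Theta:[0,\infty)\to[0,\infty]$ with the following properties. Given $\ell$, the points $\Theta(a\Gamma_i/E)$, $i\ge1$, form a Poisson process of rate $\ell$. Moreover,
\[
|\ell-E/a|\le CY,\qquad|\Theta(u)-u|\le Cu(a+u)\quad\text{for }u\le c_0 .
\]
\end{lemma}

\begin{proof}
Consider a Poisson process whose rate is an unobserved integer with parameter $a$. Given $j$ points by age $u$, the rate equals $i$ with probability proportional to $i^je^{-bi}$, where $b=a+u$. So the process has intensity $\lambda_j(b)=S_{j+1}(b)/S_j(b)$, where $S_j(b)=\sum_{i\ge0}i^je^{-bi}$. Likewise, given $j$ of the points $a\Gamma_i/E$ by age $u^*$, the variable $E/a$ is Gamma with shape $j+1$ and rate $b^*=a+u^*$, and the intensity is $(j+1)/b^*$.

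We have $S_0(b)=1/(1-e^{-b})$. For $j\ge1$, Poisson summation gives $S_j(b)=j!\sum_{k\in\mathbb Z}(b+2\pi\mathrm ik)^{-j-1}$. Hence, for $b\le1$,
\[
\lambda_j(b)/(j+1)=1/b+O(2^{-j}),\qquad\lambda_j(b)\asymp(j+1)/b .
\]
Starting from $b=b^*=a$, solve $\lambda_j(b)\,db=(j+1)\,db^*/b^*$, where $j$ is the current number of points, until $b=1$. Set $\Theta(b^*-a)=b-a$. The time-changed process has intensity $\lambda_j(b)$, as required, and
\[
|\log(b^*/b)|\le C\int_a^b2^{-j}\,db\le C(b-a).
\]
This gives the bound on $\Theta$. It also gives $db\asymp db^*$, so the final value $B$ of $b^*$ satisfies $|B-1|\le C\int2^{-j}db^*\le CaY/E$.

Given the past at this final time, $G=BE/a$ has density proportional to $w(t)=t^je^{-t}$. Let $\ell$ be the quantile transform of $G$ to the law proportional to $w(i)$ on the integers. Given the fractional part $s$ of $G$, the laws of $\lfloor G\rfloor$ and $\lceil G\rceil$ are proportional to $w(i+s)$ and $w(i+s-1)$. By log-concavity of $w$, these are stochastically smaller and larger than the law of $\ell$. So $|\ell-G|\le1$, and hence $|\ell-E/a|\le CY$. After age $1-a$, use a fresh Poisson process of rate $\ell$ and extend $\Theta$ accordingly.
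\end{proof}

\subsection{Coupling the two genealogies}

Label blocks by finite words, with $\ro$ for the initial tree and $wi$ for the $i$th child of $w$. Give the labels independent seeds. The initial trees have children at ages $\Gamma_{\ro,i}/m_\kappa$ and $\Gamma_{\ro,i}/\hat m_\kappa$. For $w\neq\ro$, define the continuous process by
\[
\hat a_w=\tfrac12(\hat x_w+\hat\sigma(\hat x_w)),\qquad\hat\ell_w=E_w/\hat a_w,\qquad\hat x_{wi}=\hat x_w+\Gamma_{w,i}/\hat\ell_w .
\]
This is exactly the continuous delayed model.

In the discrete process, a block $w$ born at time $x_w$ gets its size $\ell_w$ and the ages at which it has children from Lemma~\ref{lem:one}, with parameter $a_w=\alpha(x_w+s(x_w))$. Here $s(x)=\hat\sigma(x)$ for $x\le x_0$. For $x>x_0$, $s(x)$ is the point of $[\hat\sigma(x)-\zeta_0,\hat\sigma(x)+\zeta_0]$ nearest to $\sigma(x)$, where $\sigma$ is computed from the discrete process. So the discrete process borrows the continuous feedback at first, and later uses its own. We run both processes up to time $3\eps$.

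\begin{lemma}\label{lem:comp}
There is $C_0$ such that the following holds for small $\eps$ and large $n$. If $\hat x_w\le2\eps$, then
\[
|x_w-\hat x_w|\le C_0\hat x_w^2,\qquad|\ell_w-\hat\ell_w|\le CY_w .
\]
If $\hat x_w>2\eps$, then $x_w>3\eps/2$. For $x_w\le3\eps/2$, the variables $x_w,a_w,\hat x_w,\hat a_w$ are determined by the seeds of the blocks born before $w$ in the discrete process.
\end{lemma}

\begin{proof}
The bound on times holds for $\ro$ and its children, because $X=\hat X+O(\hat X^2)$ and $1/m_\kappa\le x_\ro$. Suppose that it holds for $w$, and write $x=\hat x_w$. By \eqref{eq:adm} and $\zeta_0\le x_0^2$,
\[
|a_w/\hat a_w-1|\le(1.1\,C_0+C)x,
\]
where $C$ does not depend on $C_0$ once $C_0\eps$ is small. With Lemma~\ref{lem:one}, this bounds $\ell_w-\hat\ell_w$.

The continuous age $u$ corresponds to the discrete age $\Theta(ua_w/\hat a_w)$. If $y=x+u\le2\eps$, the two resulting times differ by at most
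\[
C_0x^2+u(1.1\,C_0x+Cy)\le C_0x^2+C_0u(x+y)=C_0y^2,
\]
provided $C_0\ge2C$. This completes the induction. The bound holds at all ages, so monotonicity of $\Theta$ gives the second claim.

The function $\hat\sigma$ on $[0,y]$ depends only on continuous blocks born before $y-y^{3/2}/2$. For $y=\max(x_w,\hat x_w)$, all of these precede $w$ in the discrete process, by the first claim. This proves the last claim.
\end{proof}

Put $\psi=1/f$. Let $Z_w(z)$ be $\psi(z)$ times the total size at time $z$ of $w$ and its descendants, and define $\hat Z_w(z)$ with $\hat\psi=1/\hat f$. These quantities predict the final masses of the subtrees. Put $v_\ro=N$, and $v_w=\hat x_w^{-3}$ for $w\ne\ro$. Let $\varrho_z=\zeta L$ for $z\le x_0$, and $\varrho_z=\eps^{-3/2}\zeta L$ otherwise. The next estimate is proved in Section~\ref{sec:mass}.

\begin{proposition}\label{prop:mass}
Let $y_0\le z\le\eps$. If $w\ne\ro$, condition on all seeds except those of $w$ and its descendants, and suppose that $\hat x_w\le z/2$. Then $\|\hat Z_w(z)\|_2\le Cv_w$ and
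\[
\|Z_w(z)-\hat Z_w(z)\|_2\le C\big(\sqrt{v_w/\hat x_w}+\sqrt{v_w}/z+v_w\varrho_z\big).
\]
Also, the continuous birth times have intensity at most $CNx^2\,dx$ on $[\hat x_\ro,2\eps]$.
\end{proposition}

\begin{lemma}\label{lem:law}
Up to time $\eps$, the discrete process is close in law to the discrete delayed model.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which $\sigma$ is frozen, or at which $x>x_0$ and $s(x)\ne\sigma(x)$. Apply Lemma~\ref{lem:ent}, revealing seeds in the discrete order of birth. Only blocks born before $\min(x_0,\tau)$ contribute entropy, each at most $C(\sigma(x_w)-\hat\sigma(x_w))^2/x_w^2$.

We have $Z_\ro(z)=Nf(z+\Xi(z))/f(z)$. So if $|\Xi(z)|$ and $|\hat\Xi(z)|$ are at most $\zeta$, then
\begin{equation}\label{eq:xi}
|\Xi(z)-\hat\Xi(z)|/z\le C|Z_\ro(z)-\hat Z_\ro(z)|/N+C\zeta .
\end{equation}
For $z\le x_0$, the right side has second moment $O(\zeta^2L^2+1/(Nz^2))$, by Proposition~\ref{prop:mass}. Work on the likely event of Lemma~\ref{lem:delay} for the continuous process. By Lemma~\ref{lem:comp}, each grid interval then contains $O(\eta_iNy_i^3)$ discrete births. The total entropy is therefore bounded by a variable with mean at most
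\[
C\sum_{y_i\le x_0}\eta_iNy_i^3\Big(\zeta^2L^2+\frac1{Ny_i^2}\Big)\le C(Nx_0^3\zeta^2L^2+x_0)=O(\eps).
\]

So the process, continued after $\tau$ by the delayed rule, is close to the delayed model. By Lemma~\ref{lem:delay}, it is likely that its $\sigma$ is not frozen, and that $\sigma$ and $\hat\sigma$ oscillate by at most $\zeta_0/10$ on $[x_0,\eps]$. By \eqref{eq:xi} and $x_0\zeta L=\eps^{3/2}\zeta_0$, it is also likely that $|\sigma(x_0)-\hat\sigma(x_0)|\le\zeta_0/10$. Together these events imply $\tau\ge\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

Let $\cW=\{w:\hat x_w\le\eps/2\}$. By Lemmas~\ref{lem:delay} and~\ref{lem:law}, it is likely that $|\Xi|,|\hat\Xi|\le\zeta$ up to time $\eps$. We work on this event.

\medskip\noindent\emph{The trees.}
Use one uniform variable for each label to decide whether the two blocks are forks. For $w\in\cW$ and $x=\hat x_w$, both $p(m)/m$ and $\hat p(\hat m)/\hat m$ equal $(1+O(x+\zeta/x))/(Nx)$ at the birth of $w$. Hence
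\[
|\pi_w-\hat\pi_w|\le CY_w^2\,\frac{x+\zeta/x}{Nx^3}.
\]
Since $Y_w$ is independent of $\hat x_w$, the sum of these bounds has mean $O(\eps+\kappa^{-1/3})$. So it is likely that the same labels of $\cW$ are forks in both processes.

Couple the shapes of these forks by quantiles. By Lemma~\ref{lem:match} and a rescaling, the two blocks labelled $w$ are $CY_w$-matched. (An empty block has no children, and only the correspondence is needed for it.) Attach each child at a pair of points drawn from the matching of its parent.

Complete the two trees independently, each by the conditional law of its reference model given the history up to time $\eps$. The resulting trees $T$ and $\hat T$ are close in law to $\MM^n$ and $N^{1/3}\cT$. Since $|N^{1/3}-n^{1/3}|\to0$, it suffices to show that $\dghw(T,\hat T)\le C_\eps L$ is likely.

\medskip\noindent\emph{Distances.}
Let $S\subset T$ and $\hat S\subset\hat T$ consist of the blocks in $\cW$. The union of the block correspondences has distortion at most $C\kappa+C\max\sum_vY_v$, the maximum being over lines of descent in $\cW$.

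We have $\hat x_{wi}\ge\hat x_wR_{w,i}$, where $R_{w,i}=1+\Gamma_{w,i}/(3E_w)$. So the product of the $R$'s along a line of descent in $\cW$ is at most $n$. Now $\E\sum_iR_{w,i}^{-5}=3/4$, and hence $\E[e^{\theta Y_w}\sum_iR_{w,i}^{-5}]<1$ for some $\theta>0$. Sum the product of the factors $e^{\theta Y}R^{-5}$ over all finite lines of descent that start from a child of $\ro$ in $\cW$. This sum has mean $O(n)$. By Markov's inequality, $\max\sum_vY_v\le CL$ whp.

Both $S$ and $\hat S$ contain all blocks born before time $\eps/4$. By Lemma~\ref{lem:late}, it is likely that they are $C_\eps L$-dense in $T$ and $\hat T$. Embed the trees so that corresponding points are within $CL$. Their Hausdorff distance is then at most $C_\eps L$.

\medskip\noindent\emph{Measures.}
Let $\mu_w$ be the final fraction of the mass carried by $w$ and its descendants, and put $\nu_w=\mu_w-\sum_{wi\in\cW}\mu_{wi}$. Define $\hat\mu_w,\hat\nu_w$ likewise, and let $\Delta_w=|\mu_w-\hat\mu_w|$. Let $d_w$ be the height of the continuous block $w$. Then $d_w\le\hat\ell_w$, and $d_\ro=O_\P(N^{1/3})$ because $\cT$ is compact.

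Project the two measures on $S$ and $\hat S$, and move the masses $\nu_w,\hat\nu_w$ to the root of the continuous block $w$. What remains is to carry mass $\Delta_{wi}$ across block $w$, for each $wi\in\cW$. Since $\nu_w\le\hat\nu_w+\Delta_w+\sum_{wi\in\cW}\Delta_{wi}$, we get
\begin{equation}\label{eq:w1}
W_1\le C_\eps L+2\sum_{w\in\cW}d_w\Big(\hat\nu_w+\Delta_w+\sum_{wi\in\cW}\Delta_{wi}\Big).
\end{equation}
Given $\hat S$, the mean of $\hat\nu_w$ is $\hat\ell_w/\hat m(\eps/2)$. As $\E\sum_{\cW}\hat\ell_w^2=O(N)$, the terms $d_w\hat\nu_w$ contribute $O_\P(1)$.

Evaluate the $Z$'s at $z=\eps$. Both $Z_\ro$ and $\hat Z_\ro$ equal $N(1+O(\zeta/\eps))$. It is likely that the squared sizes of the blocks born after time $\eps$ sum to at most $C_\eps n\sqrt L$. On that event, Lemma~\ref{lem:glue}(b) bounds the conditional second moment of $\mu_w-Z_w/Z_\ro$ by $C_\eps\sqrt L\,Z_w/N^2$, and likewise with hats. Let $\mathcal E$ be the intersection of these likely events. For $w\ne\ro$, under the conditioning of Proposition~\ref{prop:mass},
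\[
\|\Delta_w\mathbf 1_{\mathcal E}\|_2\le C_\eps\,\chi(\hat x_w)/N,\qquad\text{where }\chi(x)=x^{-2}+\zeta Lx^{-3}+L^{1/4}x^{-3/2}.
\]

A block born at time $x$ has $\E\hat\ell_w^2\le Cx^{-2}$, and $\int_x^\infty\chi\le2x\chi(x)$. So its $\Delta$-terms in \eqref{eq:w1} have mean at most $C_\eps\chi(x)/(Nx)$ on $\mathcal E$. Summing over $w\neq\ro$ gives at most
\[
C_\eps\int_{\hat x_\ro}^{\eps}x\chi(x)\,dx\le C_\eps L .
\]
Finally $\Delta_\ro=0$, and the children of $\ro$ contribute
\[
O_\P\big(N^{1/3}\hat x_\ro^3\chi(\hat x_\ro)\big)=O_\P(\kappa^{1/3}+L).
\]
Markov's inequality completes the proof. \qed

\section{The lower bound}\label{sec:lower}

\subsection{Trimming}

In this section discrete trees are viewed as real trees with edges of length one. For a compact real tree $T$, let $\Lambda_T(t)$ be the least length of a closed connected subset that is within distance $t$ of every point. In a rooted tree, let $H(u)$ be the height of the subtree above $u$.

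\begin{lemma}\label{lem:trim}
\textup{(a)} If $\dgh(T,T')<\delta$, then $\Lambda_{T'}(t+\delta)\le\Lambda_T(t)$. If $T'\subset T$, then $\Lambda_{T'}\le\Lambda_T$.

\textup{(b)} $\Lambda_T(t)\le\len\{u:H(u)\ge t\}\le\Lambda_T(t)+t$.

\textup{(c)} If $T$ is the union of subtrees $T_1,T_2$ meeting in one point, then $0\le\Lambda_T(t)-\Lambda_{T_1}(t)-\Lambda_{T_2}(t)\le2t$.
\end{lemma}

\begin{proof}
A complete real tree is hyperconvex \cite{Kirk}, so it is a $1$-Lipschitz retract of every metric space containing it. Retracting an optimal set gives (a) and the first inequality of (c). The set in (b), together with the root, is the smallest admissible set containing the root. Any admissible set can be joined to any given point by a path of length at most $t$, which gives the remaining inequalities.
\end{proof}

Put $h=n^{1/100}$. We shall compare $\int_h^{h^3}\Lambda(t)\,dt$ for the two trees.

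\subsection{Two branching forests}

The \emph{continuous ideal forest} starts at a time $y$ from a base of size $b$. Every unit of length produces sticks at rate one, and a stick born at time $x$ has parameter $x/2$. The \emph{discrete ideal forest} is defined in the same way, with parameter $\alpha(x)$, and is stopped at time $\gamma+3$. The \emph{label} of a point is the birth time of its stick. Sums and integrals over these forests exclude the base.

Let $H_1$ be the height of a continuous stick born at time $1$ together with its descendants. The sum of the $q$th powers of the lengths in generation $j$ has mean $C_q(2/(q-1))^j$. So $H_1$ has all moments. Put $A=\frac12\E H_1^2$.

The expected length with label in $dx$ is $(2b/y^2)\,x\,dx$. By scaling and lack of memory, the height above such a point is distributed as $H_1/x$. Hence, in the continuous forest,
\begin{equation}\label{eq:mean}
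\frac{2b}{y^2}\Big(\frac A{t^2}-y^2\Big)\le\E\,\len\{u:H(u)\ge t\}\le\frac{2b}{y^2}\,\frac A{t^2}.
\end{equation}
From now on, $y\asymp h^{-3}$ and $2b/y^2=n(1+O(h^{-3}))$.

\begin{proposition}\label{prop:gain}
There is an absolute constant $c_1>0$ such that, for each fixed $\gamma$ and large $n$, the discrete ideal forest satisfies
\[
\E\sum_v\min\{(H(v)+1-h)^+,h^3\}\le\frac{An}{h+c_1L}+\frac n{h^2}.
\]
\end{proposition}

\begin{proof}
\emph{The embedding.} Let $x_2$ be a small absolute constant. Put $d(x)=1/6$ for $x\le x_2$ and $d(x)=0$ otherwise, and let
\[
q(x)=\frac{e^{d(x)\alpha(x)}}{2\alpha'(x)} .
\]
Since $\alpha$ is convex, $\alpha'\ge1/2$. Near zero, $q(x)=1-x/12+O(x^2)$. So $q\le1$ everywhere, and $q(x)\le1-x/20$ for $x\le x_2$.

Start a continuous ideal forest at time $2\alpha(y)$, and divide its base into $b$ unit \emph{cells}. A stick born on a cell at time $2\alpha(x)$, with $x\le\gamma+3$, is declared \emph{spare} with probability $1-q(x)$. Suppose that it is not spare and has length $d(x)+\ell+U$, with $\ell\ge1$ an integer and $U\in[0,1)$. Then divide its top part of length $\ell$ into cells. Such sticks appear on a cell at rate $2\alpha'qe^{-\alpha(d+1)}\,dx=e^{-\alpha}\,dx$, and $\ell-1$ has parameter $\alpha(x)$. So the cells are the vertices of a discrete ideal forest $\mathcal F$.

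Given $\mathcal F$, the variables $U$, the uniform positions $U'$ of the sticks within their parent cells, and the spare subtrees are all independent. The distance from the top of a cell to the top of the first cell of a child stick is $d(x)+U+U'$, whereas in $\mathcal F$ it is $1$. Since $\E U\ge1/2-\alpha(x)/12$, the excess has non-negative mean when $x\le x_2$. It is always at least $-1$.

\emph{Lines of descent.} Give a line of sticks in $\mathcal F$, with labels $z_j$ and sizes $\ell_j$, the weight $\prod_j\exp(\alpha(z_j)\ell_j/2+\theta\ind{z_j>x_2})$. A size with parameter $\alpha(x)$ has $\E[\ell e^{\alpha(x)\ell/2}]\le C/x$. So the expected total weight is at most
\[
b\exp\Big(C\int_y^{\gamma+3}e^{\theta\ind{x>x_2}}\frac{dx}x\Big)\le C_{\theta,\gamma}\,n^{C}.
\]
Thus there is an absolute $C_1$ such that, for each fixed $\theta$, with probability at least $1-n^{-10}$, every line has $\sum_jz_j\ell_j\le C_1L$ and has at most $C_1L/\theta$ labels above $x_2$. By Cauchy--Schwarz, the complementary event contributes $o(1)$ to the expectation. We work on the good event.

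\emph{The gain.} Let $H(v)\ge h-1$. Choose a longest upward path from $v$ in $\mathcal F$, and let $x(t)$ be the label at distance $t$ from its end. Then $\sum_tx(t)\le C_1L$. So for a large absolute constant $C_2$, the set $I$ of integers $t\in[\sqrt h,h/2]$ with $x(t)\le C_2/t$ satisfies
\[
\sum_{t\in I}\frac1t\ge\frac14\log h .
\]
For $t\in I$, the corresponding cell carries a spare subtree of height at least $3t$ with probability at least $ct^{-2}$, as one sees by considering labels in $[C_2/t,2C_2/t]$. These events are independent. Let $t^*$ be the largest $t$ for which one occurs, or $0$ if none does. Then $\E[t^*\mid\mathcal F]\ge c\sum_{t\in I}t\cdot t^{-2}\ge cL$.

Follow the path to the cell at $t^*$ and enter its spare subtree; if $t^*=0$, follow the path to its end. Given $\mathcal F$, this route is independent of the variables $U,U'$. So for each point $u$ in the cell of $v$, the continuous height $\hat H(u)$ satisfies
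\[
\E[\hat H(u)\mid\mathcal F]\ge H(v)+cL-C_1L/\theta-2\ge H(v)+1+c_1L,
\]
once $\theta$ is a large absolute constant. By Jensen's inequality, $(H(v)+1-h)^+\le\E[(\hat H(u)-h-c_1L)^+\mid\mathcal F]$. Integrate over the cells and use the upper bound in \eqref{eq:mean}, noting that $2\alpha(y)=y(1+O(h^{-3}))$.
\end{proof}

\subsection{Return to the two trees}

Let $T_K\subset\MM^n$ be the tree formed by the first $K$ sticks.

\begin{lemma}\label{lem:lln}
Fix $\gamma$ and put $s=h+c_1L/2$. Whp,
\[
\int_s^{h^3}\Lambda_{n^{1/3}\cT}(t)\,dt\ge\frac{An}s-\frac{Cn}{h^2},\qquad\int_h^{h^3}\Lambda_{T_K}(t)\,dt\le\frac{An}{h+c_1L}+\frac{Cn}{h^2}.
\]
\end{lemma}

\begin{proof}
For $\cT$ take $N=n$, and keep only the first $2n^5$ sticks; this can only decrease $\Lambda$. Each tree now has $O_\P(L)$ looped sticks. Replace them by plain sticks with uniform anchors, and undo the joining of tips. By Lemma~\ref{lem:trim}(c), this changes the integrals by $O_\P(Lh^6)$.

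Put $x_1=h^{-3}$, and take the first $k_1=\lfloor F(Nf(x_1))\rfloor$ sticks as a base. The base contributes $O(n/h^3)$ to the integral of $\len\{H\ge t\}$. The rest of that integral depends only on $(m_k)_{k\ge k_1}$ and the uniform anchors. By \eqref{eq:kak}, we may use $\hat Q$ for the continuous lengths. By Proposition~\ref{prop:cuts}(a), we may use $Q$ for the discrete lengths, provided that our estimate fails with $Q$-probability at most $\exp(-n^c)$.

Run the clock of Section~\ref{sec:upper} from the base, with waiting times $E_k/m_k$. By Bernstein's inequality, outside an event of probability $\exp(-n^c)$,
\[
|F(m_k)-k|+\Big|\sum_{k_1\le i\le k}(E_i-1)\Big|\le k^{2/3}
\]
for all $k\ge k_1$ in the range considered. The derivative of $X\circ F^{-1}$ is $1/F^{-1}$. Summation by parts therefore shows that $X(m)-x_1$ equals the elapsed time up to $O(N^{-1/3}L)$.

Start the continuous clock at $y=x_1+N^{-1/4}$ and the discrete clock at $y=x_1-N^{-1/4}$. Then the continuous sticks have smaller hazards than ideal ones born at the same time, and the discrete sticks have larger hazards. Couple the lengths by quantiles, and share the births on common portions. The continuous tree then contains an ideal forest run up to time $n$, and the discrete tree is contained in an ideal forest. In both cases $2b/y^2=n(1+O(h^{-3}))$.

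In the continuous ideal forest, the subtrees started after time $n$ whp all have height at most $1$, since $\E H_1^5<\infty$. Counting only points with label at most $1$ changes the mean of $\int_{s+1}^{h^3}\len\{H\ge t\}\,dt$ by $O(n/h^3)$. The unit pieces of the base then make independent contributions, each with second moment $O(h^{21})$. Chebyshev's inequality, \eqref{eq:mean} and Lemma~\ref{lem:trim}(b) give the first claim.

In the discrete ideal forest, let $S(x)$ be the size at time $x$ of the tree grown from one base vertex, and put $\lambda(x)=cy(y/x)^4$. A stick born at time $x$ has $\E(e^{\lambda(x)\ell}-1)\le4\lambda(x)/x=-\lambda'(x)$. So $e^{\lambda(x)S(x)}$ is a supermartingale. Outside an event of probability $\exp(-n^c)$, all these trees therefore have size at most $h^{16}$. Each then contributes at most $h^{19}$ to the sum in Proposition~\ref{prop:gain}. Hoeffding's inequality, applied to the contributions truncated at $h^{19}$, shows that the sum exceeds its mean by $n/h^2$ with probability at most $\exp(-n^c)$. With Lemma~\ref{lem:trim}(b), this gives the second claim.
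\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Fix $\delta>0$. By Lemma~\ref{lem:late}, we can choose $\gamma$ so that $T_K$ is $(c_1L/8)$-dense in $\MM^n$ with probability at least $1-\delta$. On this event, suppose that $\dgh(\MM^n,n^{1/3}\cT)<c_1L/8$. Then Lemma~\ref{lem:trim}(a) gives $\Lambda_{n^{1/3}\cT}(t+c_1L/2)\le\Lambda_{T_K}(t)$ for all $t$. On the events of Lemma~\ref{lem:lln}, it follows that
\[
\frac A{h+c_1L/2}-\frac A{h+c_1L}\le\frac C{h^2}.
\]
This is false for large $n$, since the left side has order $L/h^2$. Each event used concerns only one of the two trees, so the coupling plays no role. As $\delta$ is arbitrary, the theorem follows.
\end{proof}

\section{The lengths of the sticks}\label{sec:cuts}

We now prove Proposition~\ref{prop:cuts}. Write $F_n$ for $F$ with $N=n$.

\begin{lemma}\label{lem:core}
Let the $2$-core of $G_e$ have $m^\circ$ vertices and excess $r$. The following hold whp.

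\textup{(a)} For all $e\le n^2$ with $r\ge1$, each path of degree-two vertices of the $2$-core, and the union of its cycle components, has at most $CL(1+m^\circ/r)$ vertices.

\textup{(b)} For all $e\le(1+\gamma)n/2$ with $2r\ge\kappa'$, we have $|2r-F_n(m^\circ)|\le C_\gamma\sqrt{rL}$.
\end{lemma}

\begin{proof}
Given its degrees, $G_e$ is a uniform matching of half-edges. List the half-edges in uniformly random order, so that their vertices are independent and uniform. While some vertex has exactly one unmatched half-edge, take the smallest such vertex and match its half-edge to the last other unmatched one on the list. The order of the unmatched half-edges stays uniform, so this exposes a uniform matching. The half-edges left at the end are those of the $2$-core, and they are still to be matched uniformly.

Let $B$ be the position of the last remaining half-edge. All half-edges used as partners come after $B$. So a vertex appearing at least twice among the first $B$ keeps all those half-edges, and a vertex appearing once loses it. If $d_v$ counts these appearances, then
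\[
m^\circ=\sum_v\ind{d_v\ge2},\qquad2r=\sum_v(d_v-2)^+ .
\]
For fixed $B$, replace the $d_v$ by independent Poisson variables of mean $x=B/n$, at the cost of a factor $O(\sqrt n)$ in probabilities. The two sums then have means $nf(x)$ and $n\int_0^xf$. By Bernstein's inequality, with probability $1-n^{-10}$ each is within $C_\gamma(\sqrt{\mu L}+L)$ of its mean $\mu$. A union bound over $B$ and $e$ gives (b).

For (a), first match the half-edges at vertices of degree at least three, which gives at least $r+1$ edges. Then insert the vertices of degree two one at a time. The numbers landing on each of these edges, and the number in cycle components, form a P\'olya urn with initial weights $1,\dots,1,\frac12$. Each count is at least $t$ with probability at most $(1+r/m^\circ)^{-t}$. Apply a union bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cuts}]
The $2$-core at step $\lfloor(1+\gamma)n/2\rfloor$ whp has $nf(x_\gamma)+o(n)$ vertices \cite{Pit,JL}. With Lemma~\ref{lem:core}, this gives the limits of $M/n$ and $K/n$. A new pair of sticks consists of at most three paths of degree-two vertices and two further vertices, which gives \eqref{eq:short}.

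The function $x\mapsto\int_0^xf/f(x)$ is the mean of $P-2$ given $P\ge2$, for $P$ Poisson with mean $x$, and so has positive derivative. Hence $F(M)=K$ determines $N$, and $N=n+O(\sqrt{nL})$.

Put $D_k=F(m_k)-k$. By Lemma~\ref{lem:core}, the event
\[
\cG=\big\{|D_k|\le L\sqrt k\text{ for even }k\in[\kappa',K],\ \ m_k-m_{k-2}\le L^2m_k/k\text{ for even }k\in(\kappa',K]\big\}
\]
holds whp. It therefore has conditional probability $1-o(1)$ for most $(K,M)$. Fix such a pair.

\medskip\noindent\emph{The conditioned cuts.}
Let $Q^*=Q(\,\cdot\mid m_K=M)$. It gives a sequence probability proportional to $\prod_kp(m_k)$. Equivalently, the first $K-1$ cuts are those of $Q$ on $[1,M]$, conditioned to number $K-1$. By \eqref{eq:ident}, the unconditioned number has mean $K+O(1)$.

Sums of these geometric variables are log-concave and asymptotically normal, so they obey the local central limit theorem \cite{Ben}. This has three consequences.
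\begin{itemize}
\item $Q(m_K=M)\ge1/n$. Chernoff bounds give $Q(\cG^c)\le e^{-cL^2}$, so $Q^*(\cG)\to1$.
\item On $[1,\gamma M]$, which carries a fraction $O(\gamma^{3/2})$ of the variance, $Q^*$ is within $\delta(\gamma)+o(1)$ of $Q$.
\item For $\gamma\le1$, on any interval carrying at most two thirds of the mean, $Q^*$ has density at most $C$ with respect to $Q$.
\end{itemize}
Apply the last fact to $[1,m]$ or to $(m,M]$, together with a Chernoff bound. For $\gamma\le1$ this gives
\begin{equation}\label{eq:subg}
Q^*(|D_k|\ge t\sqrt k)\le Ce^{-ct^2}\qquad(\kappa'\le k\le K,\ t\le L).
\end{equation}

\medskip\noindent\emph{The first sticks.}
Let $k\in\{\kappa,\kappa'\}$ and $n^{1/3}\le m\le n^{1/3}L^{10}$. We claim that the total weight \eqref{eq:weight} of the sequences of length $k$ ending at $m$ is $(1+o(1))c_km^{3k/2-1}$, where $c_km^{3k/2-1}$ is the corresponding integral of \eqref{eq:cweight}. We also claim that their normalised law is within $o(1)$ of that of $(\lceil mt_i/t_k\rceil)_{i\le k}$.

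Increase each $\ell_i$, $i<k$, by an arbitrary amount in $(0,1)$, and let the new partial sums be $m_i'$, with $m'_k=m+k$. For $2j<k$,
\[
\frac{m_{2j-1}+m_{2j}}{m_{2j}+j}=2-\frac{\ell_{2j}+2j}{m_{2j}+j}\le2-\frac{\ell_{2j}+1}{m_{2j}+1}\le\frac{m'_{2j-1}+m'_{2j}}{m'_{2j}} .
\]
So the weight is at most $1+o(1)$ times the density \eqref{eq:cweight} at $(m_i')$. Integrating gives the upper bound, since $k^2=o(m)$. Conversely, under the continuous law all gaps are whp at least $n^{1/4}$. On that event the density agrees with the weight of the rounded sequence up to a factor $1+o(1)$. Both claims follow.

In this range $p(m)=(1+o(1/k))\sqrt{m/(2N)}$. The same argument therefore applies to the weights $\prod_ip(m_i)$, with another constant $c_k$ and with the Poisson points in place of $(t_i)$.

\medskip\noindent\emph{The other sticks.}
For even $k>\kappa'$, put $s=m_k-m_{k-2}$ and sum over $m_{k-1}$. The factors of \eqref{eq:weight} and of $Q^*$ become, respectively,
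\[
\frac{2(s+1)m_{k-2}m_k}{2m_k+k}\qquad\text{and}\qquad(s+1)\,p(m_{k-2})^{1/2}p(m_k)^{3/2},
\]
each up to a factor $1+O(s^2/m_k^2)$. On $\cG$ we have $\sum s^2/m_k^2=o(1)$, and $m_{\kappa'}$ is constant up to a factor $1+o(1)$. So on $\cG$, the true law of $(m_{\kappa'},m_{\kappa'+2},\dots,m_K)$ has density with respect to $Q^*$ proportional to
\[
(1+o(1))\exp\sum_{k\text{ even}}h_k(m_k),\qquad h_k(m)=2\log m-\log(2m+k)-2\log p(m).
\]
By \eqref{eq:ident},
\[
h_k'(m)=\frac{2(k-F(m))}{(2m+k)(2m+F(m))},
\]
which vanishes at $F^{-1}(k)$. The density is therefore proportional to $(1+o(1))e^R$, where
\[
|R|\le\sum_kw_k\frac{D_k^2}k,\qquad w_k=\frac C{F^{-1}(k)},\qquad W:=\sum_kw_k\le\frac{CK}M .
\]

Given the even-indexed points, the odd-indexed ones are independent under both laws. Each has density $1+O(s/m_k)$ with respect to a uniform law. On $\cG$, the two conditional laws therefore have ratio $e^{O(L)}$ and relative entropy $o(1)$. Since $|R|=O(L^2)$ on $\cG$, and $\cG$ has probability $1-o(1)$ under both laws, part (a) follows.

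For small $\gamma$ we have $W=O(\gamma)$. By Jensen's inequality, $e^{|R|}\le\sum_k(w_k/W)\exp(WD_k^2/k)$. So \eqref{eq:subg} gives $\E_{Q^*}[e^{|R|}-1;\cG]=O(\gamma)$, and $(m_k)_{\kappa'\le k\le K}$ is within $O(\gamma)+o(1)$ of $Q^*$. The claims about the first $\kappa'$ sticks, with \eqref{eq:kak}, extend this to all $k\ge\kappa$. The claim about the first $\kappa$ sticks gives their law given the rest. The comparison of $Q^*$ with $Q$ on $[1,\gamma M]$ completes the proof of (b).
\end{proof}

\section{The masses of subtrees}\label{sec:mass}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
Let $S(x)$ be the continuous size of $w$ and its descendants at time $x$. In the natural filtration of the continuous process, $S$ jumps at rate $S$, by exponential amounts with mean $(2/x)(1+O(\zeta/x))$. Gronwall's inequality for the first two moments gives $\|S(x)\|_2\le Cv_wx^2$. This bounds $\hat Z_w$ and the intensity of births. By compensation, for deterministic $\chi\ge0$ supported in $[\hat x_w,2\eps]$,
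\begin{equation}\label{eq:sums}
\E\sum_u\chi(\hat x_u)\le Cv_w\!\int\!\chi x^2dx,\qquad\Big\|\sum_u\chi(\hat x_u)\Big\|_2\le Cv_w\!\int\!\chi x^2dx+C\Big(v_w\!\int\!\chi^2x^2dx\Big)^{1/2},
\end{equation}
where $u$ runs over the strict descendants of $w$.

\medskip\noindent\emph{A decomposition.}
Let $g=-\psi'=\rho\psi$. For $u\ne\ro$ put
\begin{align*}
\xi_u&=\ind{x_u\le z}\Big(\psi(z)\ell_u+\sum_ig(x_{ui})\ind{x_{ui}\le z}-\psi(x_u)\rho(x_u+s(x_u))\Big),\\
e_u&=\ind{x_u\le z}\,\psi(x_u)\big(\rho(x_u+s(x_u))-\rho(x_u)\big).
\end{align*}
For $u=\ro$, take $\ell_\ro=m_\kappa$, replace the last term of $\xi_u$ by $\psi(x_\ro)m_\kappa=N$, and put $e_\ro=0$. Summing over $w$ and its descendants, the terms telescope:
\[
Z_w(z)=g(x_w)+\sum_u(\xi_u+e_u),
\]
with $N$ in place of $g(x_w)$ if $w=\ro$. The same holds with hats.

Reveal the seeds in the discrete order of birth. By Lemma~\ref{lem:comp}, both parameters and both birth times of $u$ are known before its seed is revealed. Given $\ell_u$, the first two terms of $\xi_u$ have mean $\psi(x_u)\ell_u$, and $\ell_u$ has mean $\rho(x_u+s(x_u))$. So the $\xi_u$ are martingale differences. The $\hat\xi_u$ are martingale differences \emph{in the same filtration}, for the same reason.

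Define
\[
\varphi(x)=x^{-2}\ind{x\le2z}+z^{-3}\ind{|x-z|\le4C_0z^2}.
\]
For $x\le2z$ we have $\int_x^\infty\varphi\le C/x$ and $\int_x^\infty\varphi^2\le C(x^{-3}+z^{-4})$. The functions $\psi,g,\rho$ agree with $\hat\psi,\hat g,\hat\rho$ up to factors $1+O(x)$. So Lemma~\ref{lem:comp} gives, for every $u$,
\[
\big|g(x_u)\ind{x_u\le z}-\hat g(\hat x_u)\ind{\hat x_u\le z}\big|\le C\varphi(\hat x_u).
\]
In particular the initial terms differ by $O(\hat x_w^{-2})=O(\sqrt{v_w/\hat x_w})$ if $w\ne\ro$. They are equal if $w=\ro$.

\medskip\noindent\emph{The martingale terms.}
Let $u\ne\ro$ and $x=\hat x_u$. If $x>z+4C_0z^2$, both $\xi_u$ and $\hat\xi_u$ vanish. If $x<z-4C_0z^2$, then
\[
|\xi_u-\hat\xi_u|\le CY_ux^{-2}+C\sum_i\varphi(\hat x_{ui}).
\]
In the remaining case, both variables have conditional $L^2$ norm $O(z^{-3})$. Given $\hat\ell_u$, the times $\hat x_{ui}$ form a Poisson process of that rate. So in all cases the conditional second moment of $\xi_u-\hat\xi_u$ is at most
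\[
C\big(\varphi(x)^2+x^{-1}z^{-4}\ind{x\le2z}\big).
\]
By orthogonality and \eqref{eq:sums}, these terms contribute at most $Cv_w(1/\hat x_w+z^{-2})$ to the second moment. The same Poisson computation for the initial tree gives
\[
\|\xi_\ro-\hat\xi_\ro\|_2\le C\big(N\hat x_\ro+\sqrt{N/\hat x_\ro}+\sqrt N/z\big),
\]
and $\hat x_\ro\le\varrho_z$.

\medskip\noindent\emph{The drift terms.}
Both $e_u$ and $\hat e_u$ are $O(\zeta x^{-4})$. By \eqref{eq:adm} and Lemma~\ref{lem:comp},
\[
|s(x_u)-\hat\sigma(\hat x_u)|\le C\zeta x+\zeta_0\ind{x_u>x_0}.
\]
Also, $\rho-\hat\rho$ has bounded derivative. It follows that $|e_u-\hat e_u|\le C\chi(\hat x_u)$, where
\[
\chi(x)=\zeta\varphi(x)/x+\zeta_0x^{-4}\ind{z>x_0,\ x_0/2\le x\le2z}.
\]
Here $\int\chi x^2dx\le C\varrho_z$. Moreover $\chi\le C\varphi$, so $\int\chi^2x^2dx\le C(1/\hat x_w+z^{-2})$. The term $u=w$ is $O(v_w\varrho_z)$. The second bound in \eqref{eq:sums} now completes the proof.
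\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} L. Addario-Berry. The local weak limit of the minimum spanning tree of the complete graph. arXiv:1301.1667.
\bibitem{ABGM} L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont. The scaling limit of the minimum spanning tree of the complete graph. \emph{Ann. Probab.} 45 (2017), 3075--3144.
\bibitem{ABR} L. Addario-Berry, N. Broutin and B. Reed. Critical random graphs and the structure of a minimum spanning tree. \emph{Random Structures Algorithms} 35 (2009).
\bibitem{AS} L. Addario-Berry and S. Sen. Geometry of the minimal spanning tree of a random $3$-regular graph. arXiv:1810.03802.
\bibitem{Ald} D. Aldous. The continuum random tree I. \emph{Ann. Probab.} 19 (1991).
\bibitem{AnS} O. Angel and D. S\'enizergues. The scaling limit of the root component in the wired minimal spanning forest of the Poisson weighted infinite tree. Preprint, 2023.
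\bibitem{AK} K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. \emph{Ann. Math. Statist.} 39 (1968).
\bibitem{Ben} E. A. Bender. Central and local limit theorems applied to asymptotic enumeration. \emph{J. Combin. Theory Ser. A} 15 (1973).
\bibitem{BS} S. Bhamidi and S. Sen. Geometry of the minimal spanning tree in the heavy-tailed regime: new universality classes. arXiv:2009.10696.
\bibitem{BM} N. Broutin and J.-F. Marckert. Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree. arXiv:2307.12260.
\bibitem{CFIJS} C. Cooper, A. Frieze, N. Ince, S. Janson and J. Spencer. On the length of a random minimum spanning tree. \emph{Combin. Probab. Comput.} 25 (2016).
\bibitem{CH} N. Curien and B. Haas. Random trees constructed by aggregation. arXiv:1411.4255.
\bibitem{F} A. M. Frieze. On the value of a random minimum spanning tree problem. \emph{Discrete Appl. Math.} 10 (1985).
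\bibitem{J} S. Janson. The minimal spanning tree in a complete graph and a functional limit theorem for trees in a random graph. \emph{Random Structures Algorithms} 7 (1995).
\bibitem{JKLP} S. Janson, D. E. Knuth, T. {\L}uczak and B. Pittel. The birth of the giant component. \emph{Random Structures Algorithms} 4 (1993).
\bibitem{JL} S. Janson and M. J. Luczak. A simple solution to the $k$-core problem. \emph{Random Structures Algorithms} 30 (2007).
\bibitem{Kim} J. H. Kim. Poisson cloning model for random graphs. \emph{Proceedings of the International Congress of Mathematicians}, vol. III, 2006.
\bibitem{Kirk} W. A. Kirk. Hyperconvexity of $\mathbb R$-trees. \emph{Fund. Math.} 156 (1998).
\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
\bibitem{Mak} L. Makowiec. Fixed forests in the minimum spanning tree and cubic volume growth. arXiv:2608.10654.
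\bibitem{Pit} B. Pittel. On tree census and the giant component in sparse random graphs. \emph{Random Structures Algorithms} 1 (1990).
\bibitem{Sen} D. S\'enizergues. Random gluing of metric spaces. arXiv:1707.09833.
\end{thebibliography}

\end{document}
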